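\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\opsi}{{\overline{\psi}}}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
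\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Restriction to open subgroups of $SL_2(\Qp)$]
{Restriction of $p$-adic Banach space representations to open subgroups of $SL_2(\Qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be the unitary Banach space representation of $GL_2(\Qp)$ attached to an absolutely irreducible two-dimensional Galois representation $\psi$. Ban and Strauch decomposed the restriction of $\Pi$ to $SL_2(\Qp)$. We describe its restriction to an arbitrary compact open subgroup $K$ of $SL_2(\Qp)$, for every $p$ and every $\psi$. All $K$-equivariant maps between two such representations are $SL_2(\Qp)$-equivariant. If no twist of $\psi$ is de Rham with distinct Hodge--Tate weights, the irreducible summands for $SL_2(\Qp)$ remain irreducible for $K$. In the other cases we classify the closed $K$-stable subspaces up to finite dimension. The answer is independent of $K$ unless $\psi$ is a twist of a crystabelline representation, and then it is governed by the $K$-orbits on the projective line.
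\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

In this paper, we describe the closed invariant subspaces and the intertwining operators of the non-ordinary irreducible unitary Banach space representations of $G=GL_2(\Qp)$ after restriction to an arbitrary compact open subgroup $K$ of $H=SL_2(\Qp)$. There is no hypothesis on $p$ or on the reduction modulo $p$.

Let $E/\Qp$ be finite and let $\psi:\cG_{\Qp}\to GL_2(E)$ be absolutely irreducible. The $p$-adic Langlands correspondence \cite{Col10,CDP} attaches to $\psi$ an absolutely irreducible admissible unitary representation $\Pi=\Pi(\psi)$ of $G$. Write $S_\opsi$ for the centralizer in $PGL_2(\overline E)$ of the projective image of $\psi$. Its order is $1$, $2$ or $4$, and $\psi$ is accordingly called primitive, simply-imprimitive or triply-imprimitive. The main theorem of Ban and Strauch \cite[Theorem 3.3.4]{BS} says that, for $E$ large enough,
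\begin{equation}\label{eq:BS}
\Pi|_H=\bigoplus_{i=1}^r\pi_i,\qquad r=\min(2,|S_\opsi|),
\end{equation}
where the $\pi_i$ are absolutely irreducible, and that for $r=2$ the two summands are isomorphic exactly when $\psi$ is triply-imprimitive.

For the restriction to $K$ one has to distinguish three cases. By a twist of $\psi$ we mean its tensor product with a continuous character, possibly over a finite extension of $E$. We say that $\psi$ is
\begin{itemize}
\item of \emph{type I} if no twist of $\psi$ is de Rham with distinct Hodge--Tate weights;
\item of \emph{type III} if some twist of $\psi$ is crystabelline, that is, crystalline over a finite abelian extension of $\Qp$ (its weights are then distinct, by irreducibility);
\item of \emph{type II} otherwise.
\end{itemize}
For example, $\psi$ is of type I whenever the difference of its Hodge--Tate--Sen weights is not a non-zero integer. This includes every triply-imprimitive $\psi$.

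For closed $K$-stable subspaces $\Sigma_1,\Sigma_2$ of $\Pi$, write $\Sigma_1\preceq\Sigma_2$ if $\Sigma_1\cap\Sigma_2$ has finite codimension in $\Sigma_1$. Call them \emph{commensurable} if also $\Sigma_2\preceq\Sigma_1$. Let $\cL(\Pi)$ be the ordered set of closed $H$-stable subspaces of $\Pi$, which is known from \eqref{eq:BS}. We prove the following.

\begin{theorem}[Theorem~\ref{Main}]\label{MainIntro}
Let $\psi:\cG_{\Qp}\to GL_2(E)$ be absolutely irreducible and $\Pi=\Pi(\psi)$. After a finite extension of $E$, the following hold for every compact open subgroup $K$ of $H$.
\begin{enumerate}
\item[(i)] $\End_K(\Pi)=\End_H(\Pi)$, and this algebra has dimension $|S_\opsi|$. Each $\pi_i|_K$ is indecomposable. For $r=2$, we have $\pi_1|_K\cong\pi_2|_K$ if and only if $\psi$ is triply-imprimitive.
\item[(ii)] If $\psi$ is of type I, every closed $K$-stable subspace of $\Pi$ is $H$-stable, and each $\pi_i|_K$ is absolutely irreducible.
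\item[(iii)] If $\psi$ is of type II, every closed $K$-stable subspace of $\Pi$ is the direct sum of a closed $H$-stable subspace and a finite-dimensional $K$-stable subspace.
\item[(iv)] If $\psi$ is of type III, the ordered set of commensurability classes of closed $K$-stable subspaces of $\Pi$ is isomorphic to $\cL(\Pi)^{K\backslash\PP(\Qp)}$. In particular, the maximal length of a chain of such subspaces with infinite-dimensional successive quotients is $r\cdot|K\backslash\PP(\Qp)|$.
\end{enumerate}
In cases {\rm (iii)} and {\rm (iv)}, $\Pi|_K$ has infinite length.
\end{theorem}

So the theorem of Ban and Strauch remains true with $K$ in place of $H$, however small $K$ is, if and only if $\psi$ is of type I.

\begin{remark}
The situation is different for smooth representations, whose restrictions to $K$ are sums of finite-dimensional representations. It is also different for continuous principal series, whose restrictions split along the $K$-orbits in $\PP(\Qp)$, so that even (i) fails.
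\end{remark}

The closest earlier result is due to Dotto \cite{Dotto}. Let $Z$ be the center of $G$. For $p\geq5$, and under a genericity condition on the reduction of $\Pi$, he shows that the restriction of $\Pi$ to $GL_2(\Zp)Z$ is irreducible, or is a sum of two irreducible representations, or has a non-zero finite-dimensional subrepresentation. His method works in characteristic $p$ and, unlike ours, also gives results about torsion representations. For small open subgroups, Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS} prove that the restriction has finite length when it has no finite-dimensional subquotient. Their result applies to all admissible representations with a central and an infinitesimal character, but it does not determine the length. See also \cite{Ding} for recent work on finite length in that setting.

Our proof uses Colmez's realization of the dual $M$ of $\Pi$ inside the global sections of a sheaf on $\PP(\Qp)$ built from the $(\vp,\Gamma)$-module $D$ of $\psi$. Let $K_n\subset K$ be a principal congruence subgroup. To a $K_n$-submodule $N\subset M$ and a $K_n$-orbit $U$ we attach a subspace $D_U(N)\subset D$, spanned by the restrictions to $U$ of the elements of $N$. The main step is to show that $\dim D_U(N)$ is a Jordan--H\"older multiplicity of the reduction of $N$, in the category of Iwasawa modules modulo finite ones (Proposition~\ref{prop:mult}). Consequently the spaces $D_U(N)$ determine $N$ up to finite dimension. They are stable under an open subgroup of $\Gamma$, and such subspaces of $D$ are controlled by the self-twists of $\psi$. Finally, the different orbits are tied together by a unique continuation property of the elements of $M$, which fails exactly in type III (Proposition~\ref{prop:UC}).

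Two of the ideas have precedents. Working modulo finite-dimensional representations is a known way to obtain finiteness results, cf.\ \cite{Pas,DPS}. The disjointness of the contributions of different orbits (Lemma~\ref{lem:live}) has an analogue for the two orbits of the Iwahori subgroup in \cite[Section 2]{Dotto}, with a different proof.

In the last section we compare restriction on the two sides of the correspondence. Let $J$ be a closed subgroup of $G$ such that $J\cap H$ is open in $H$. Let $\cG_J\subset\cG_{\Qp}$ be the preimage of the closure of $\det J$ in $\cG_{\Qp}^{\rm ab}$, under local class field theory.

\begin{theorem}[Theorem~\ref{thm:J}]
Let $\psi_1,\psi_2:\cG_{\Qp}\to GL_2(E)$ be absolutely irreducible. Then
\[
\dim\Hom_J(\Pi(\psi_1),\Pi(\psi_2))=\dim\Hom_{\cG_J}(\psi_1,\psi_2).
\]
After a finite extension of $E$, we have $\Pi(\psi_1)|_J\cong\Pi(\psi_2)|_J$ if and only if $\psi_1|_{\cG_J}\cong\psi_2|_{\cG_J}$.
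\end{theorem}

For $J=K$, this says that the action of any neighborhood of the identity in $H$ determines the projective representation $\opsi$. For $J=GL_2(\Zp)$ or an Iwahori subgroup, $\cG_J$ is the inertia group. We thus obtain the $p$-adic inertial correspondence of \cite{Dotto} without the assumptions on $p$ and on the reduction.

\subsection{Notation}

We write $\cO$, $\vpi$ and $k$ for the ring of integers, a uniformizer and the residue field of $E$, and we put $\PP=\PP(\Qp)$. Representations and maps between them are continuous, and irreducibility of Banach space representations is meant topologically. The letters $\psi,\psi_1,\psi_2$ always denote absolutely irreducible two-dimensional $E$-representations of $\cG_{\Qp}=\Gal(\overline{\mathbb Q}_p/\Qp)$.

Characters of $\cG_{\Qp}$ are identified with unitary characters of $\Qp^\times$. By \cite[III.13]{CD},
\begin{equation}\label{eq:twist}
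\Pi(\chi\otimes\psi)\cong(\chi\circ\det)\otimes\Pi(\psi).
\end{equation}
In particular, twisting $\psi$ does not change $\Pi(\psi)|_H$. Put
\[
X(\psi_1,\psi_2)=\{\chi:\cG_{\Qp}\to\overline E^\times\mid\chi\otimes\psi_1\cong\psi_2\}.
\]
These are the characters contained in $\Hom(\psi_1,\psi_2)$, so there are at most four of them. We have $X(\psi,\psi)\cong S_\opsi$, and the elements of this group have square one \cite[Lemma 3.3.1]{BS}.

We call $\psi$ \emph{normalized} if the central character of $\Pi(\psi)$ is trivial on $1+p^2\Zp$. The group $1+2p\Zp\cong\Zp$ is a direct factor of $\Qp^\times$, and each of its continuous characters has a square root over a finite extension of $E$. By \eqref{eq:twist}, every $\psi$ therefore has a normalized twist.

\section{Restrictions of \texorpdfstring{$(\vp,\Gamma)$}{(phi,Gamma)}-modules}

\subsection{Open subgroups of \texorpdfstring{$\Gamma$}{Gamma}}

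Let $\cO_\cE$ be the $\vpi$-adic completion of $\cO[[T]][1/T]$, and let $\cE=\cO_\cE[1/p]$. The operator $\vp$ and the group $\Gamma=\{\gamma_a\mid a\in\Zp^\times\}$ act $\cO$-linearly, by $\vp(T)=(1+T)^p-1$ and $\gamma_a(T)=(1+T)^a-1$.

In this section $(R,C)$ is one of the pairs $(\cE,E)$ and $(k((T)),k)$, and $\Gamma'$ is an open subgroup of $\Gamma$. Fontaine's functor $D(\cdot)$ is a tensor equivalence from finite-dimensional $C$-representations of $\cG_{\Qp}$ to \'etale $(\vp,\Gamma)$-modules over $R$ \cite{Fon}. If $D$ is \'etale, then so is every subspace stable under $\vp$ and $\Gamma$. Moreover, $\vp$ is injective on $D$, and for all $n\geq0$
\begin{equation}\label{eq:etale}
D=\bigoplus_{i=0}^{p^n-1}(1+T)^i\vp^n(D).
\end{equation}
The first lemma is well known.

\begin{lemma}\label{lem:inv}
Let $D$ be an \'etale $(\vp,\Gamma)$-module over $R$. Then $R\otimes_CD^{\Gamma'}\to D$ is injective, and $\vp$ is bijective on $D^{\Gamma'}$.
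\end{lemma}

\begin{proof}
If $\Gamma'$ fixed a non-constant element of $k((T))$, it would fix a non-zero element $x$ of positive valuation, and hence the field $k((x))$. This is impossible, because $k((T))$ is finite over $k((x))$ and the infinite group $\Gamma'$ acts faithfully. So $k((T))^{\Gamma'}=k$, and $\vpi$-adic approximation gives $\cE^{\Gamma'}=E$.

Take a shortest $R$-linear relation between $C$-independent invariant vectors, scaled so that one coefficient is $1$. By minimality its coefficients lie in $R^{\Gamma'}=C$, a contradiction. This proves the first assertion. In particular $D^{\Gamma'}$ is finite-dimensional over $C$, and $\vp$ is an injective $C$-linear endomorphism of it.
\end{proof}

\begin{lemma}\label{lem:ss}
An irreducible \'etale $(\vp,\Gamma)$-module $D$ of dimension at most two over $R$ is semisimple as a semilinear representation of $\Gamma'$.
\end{lemma}

\begin{proof}
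Let $L\neq D$ be a $\Gamma'$-stable line. The lines $R\vp(L)$ and $\gamma L$, for $\gamma\in\Gamma$, are also $\Gamma'$-stable. By irreducibility one of them differs from $L$, and it is a complement to $L$.
\end{proof}

\begin{lemma}\label{lem:bound}
We have $\dim_E\Hom_{\cE,\Gamma'}(D(\psi_1),D(\psi_2))\leq|X(\psi_1,\psi_2)|$.
\end{lemma}

\begin{proof}
The space in question is $Y=\Delta^{\Gamma'}$, where $\Delta=D(\Hom(\psi_1,\psi_2))$. It is finite-dimensional by Lemma~\ref{lem:inv}, and its formation commutes with finite extension of $E$. So we may assume that $Y$ has a full flag stable under the commuting operators $\vp$ and $\Gamma$. Then $\cE\otimes_EY\subset\Delta$ has a full flag of $(\vp,\Gamma)$-submodules. Hence $\Hom(\psi_1,\psi_2)$ has at least $\dim Y$ one-dimensional Jordan--H\"older factors.

Now $\Hom(\psi_1,\psi_2)$ is semisimple, by Chevalley's theorem on tensor products in characteristic zero. The multiplicity of a character $\chi$ in it is therefore $\dim\Hom_{\cG_{\Qp}}(\chi\otimes\psi_1,\psi_2)$. This is $1$ if $\chi\in X(\psi_1,\psi_2)$, and $0$ otherwise.
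\end{proof}

\subsection{Disjointness in characteristic \texorpdfstring{$p$}{p}}

Let $R=k((T))$, fix $n\geq1$, and assume that $a\equiv1\pmod{p^n}$ for all $\gamma_a\in\Gamma'$. For an \'etale $(\vp,\Gamma)$-module $D$ over $R$ and $0\leq i<p^n$, put
\[
D[i]=(1+T)^i\vp^n(D).
\]
For $\gamma_a\in\Gamma'$ we have $\gamma_a((1+T)^i)=(1+T)^i\vp^n\big((1+T)^{i(a-1)/p^n}\big)$. So $D[i]$ is a semilinear representation of $\Gamma'$ over the field $\vp^n(R)$.

\begin{proposition}\label{prop:disj}
Suppose that the irreducible constituents of $D$ have dimension at most two. If $i\neq i'$, then $D[i]$ and $D[i']$ have no Jordan--H\"older factor in common.
\end{proposition}

\begin{proof}
The functor $D\mapsto D[i]$ is exact. So it suffices to compare $D_1[i]$ and $D_2[i']$, where $D_1$ and $D_2$ are irreducible of dimension at most two. The map $\vp^n$ identifies the pair $(R,D_1)$ with $(\vp^n(R),D_1[0])$, compatibly with $\Gamma'$, and $D_1[i]$ is the tensor product of $D_1[0]$ with the one-dimensional representation $R[i]$. By Lemma~\ref{lem:ss}, $D_1[i]$ is semisimple, and likewise $D_2[i']$. It remains to show that every $\vp^n(R)$-linear $\Gamma'$-equivariant map $u:D_1[i]\to D_2[i']$ is zero.

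Since $R\otimes_{\vp^n(R)}D_1[i]=D_1$, the map $u$ extends to a $\Gamma'$-invariant element of the \'etale $(\vp,\Gamma)$-module $\Hom_R(D_1,D_2)$. By Lemma~\ref{lem:inv}, this element is $\vp^n(v)$ for some $v\in\Hom_R(D_1,D_2)$. This means $u\circ\vp^n=\vp^n\circ v$, so that $u(D_1[i])\subset D_2[i]$. But $D_2[i]\cap D_2[i']=0$ by \eqref{eq:etale}.
\end{proof}

\section{Localization on the projective line}

\subsection{Colmez's sheaf}\label{sec:sheaf}

Let $D=D(\psi)$, let $\Pi=\Pi(\psi)$, and let $\delta$ be the central character of $\Pi$. Let $D^0\subset D$ be the $(\vp,\Gamma)$-module over $\cO_\cE$ of a stable lattice in $\psi$. It carries the weak topology, which is the inverse limit of the $T$-adic topologies on the $D^0/\vpi^j$. Note that a compact $\cO[[T]]$-submodule of $D^0/\vpi^j$ is finitely generated.

We use the following two results of Colmez \cite[Th\'eor\`eme 0.17 and Chapter II]{Col10}. See also \cite[Chapter III]{CD}, and \cite{CDP} for the case $p=2$.

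\begin{enumerate}
\item[(A)] There is a $G$-equivariant sheaf $V\mapsto D^0\boxtimes V$ of topological $\cO$-modules on the compact open subsets of $\PP$, on which $Z$ acts by $\delta$. Extension by zero identifies $D^0\boxtimes V$ with the image of a continuous projector $\Res_V$ of $D^0\boxtimes\PP$, and $g\circ\Res_V=\Res_{gV}\circ\, g$ for $g\in G$. We have $D^0\boxtimes\Zp=D^0$, and
\[
\mat{p^ma}{b}{0}{1}x=(1+T)^b\vp^m(\gamma_ax)
\]
for $x\in D^0$, $m\geq0$, $a\in\Zp^\times$ and $b\in\Zp$. Put $D\boxtimes V=(D^0\boxtimes V)[1/p]$.

\item[(B)] There is an exact sequence of topological $G$-modules
\[
0\to M\to D\boxtimes\PP\to\Pi\to0,
\]
where $M=D^\natural\boxtimes\PP$ is isomorphic to the continuous dual $\Pi'$ twisted by $\delta\circ\det$. The module $M^0=M\cap(D^0\boxtimes\PP)$ is compact. It corresponds to the $\cO$-dual of a $G$-stable open bounded lattice in $\Pi$, with the topology of pointwise convergence.
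\end{enumerate}

We identify $M$ with $\Pi'$ as a representation of $H$. Let $K\subset H$ be a compact open subgroup. By admissibility, $M^0$ is finitely generated over the noetherian ring $\cO[[K]]$. A \emph{$K$-submodule} of $M$ will mean an $\cO[[K]][1/p]$-submodule. Equivalently, it is a $K$-stable subspace $N$ such that
\[
N^0=N\cap M^0
\]
is closed in $M^0$. An \emph{$H$-submodule} is an $H$-stable $K$-submodule. Maps between such modules are always taken to be $\cO[[K]][1/p]$-linear. By the duality of Schneider and Teitelbaum \cite[3.5]{ST}, these maps are the transposes of the $K$-equivariant maps of Banach spaces, and $\Sigma\mapsto\Sigma^\perp$ is an order-reversing bijection from the closed $K$-stable subspaces of $\Pi$ to the $K$-submodules of $M$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $\Res_{\Zp}M$ spans $D$ over $\cE$.
\item[(ii)] $P=M\cap D^0$ is a finitely generated $\cO[[T]]$-module, stable under $\vp$ and $\Gamma$.
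\item[(iii)] $M$ is not stable under $\Res_{\Zp}$.
\item[(iv)] If $z\in M$ and $\Res_Vz\in M$ for all compact open $V\subset\PP$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $g_i=\mat pi01$. By (A),
\begin{equation}\label{eq:res}
\Res_{\Zp}z=\sum_{i=0}^{p-1}(1+T)^i\vp\big(\Res_{\Zp}(g_i^{-1}z)\big).
\end{equation}
The span $L$ of $\Res_{\Zp}M$ is non-zero and $\Gamma$-stable, since $M$ is non-zero and $G$-stable. By \eqref{eq:res} we have $L\subset\cE\vp(L)$, and equality holds for reasons of dimension. As $D$ is irreducible, $L=D$.

(ii) $P$ is closed in $M^0$ and stable under $1+T$, $\vp$ and $\Gamma$. So it is a compact $\cO[[T]]$-module. The quotient $P/\vpi$ embeds in $D^0/\vpi$ with compact image, and is thus finitely generated. Now apply the topological Nakayama lemma.

(iii) We use Dwork's trick. Suppose that $M$ is stable under $\Res_{\Zp}$. Then $P=\Res_{\Zp}M^0\neq0$, and $P=\sum_i(1+T)^i\vp(P)$ by \eqref{eq:res}. So $\vp$ is surjective, hence bijective, on the non-zero finitely generated $\cO$-module $P/TP$. Put $P^\infty=\bigcap_m\vp^m(P)$. Each of the compact modules $\vp^m(P)$ maps onto $P/TP$, and therefore so does $P^\infty$.

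Let $x\in P^\infty\cap TP$, and write $x=\vp^m(x_m)$ with $x_m\in P$. Since $\vp$ is injective on $P/TP$, we have $x_m\in TP$. Hence $x\in\vp^m(T)P\subset(\vpi,T)^mP$ for all $m$, and $x=0$. So $P^\infty\cong P/TP$, and $P^\infty[1/p]$ is a non-zero finite-dimensional $E$-subspace of $D$ stable under $\vp$ and $\Gamma$. Over a finite extension of $E$ it contains a common eigenvector. This contradicts the absolute irreducibility of $\psi$.

(iv) The elements $z$ with this property form a $G$-stable subspace $N$. The set $N^0=M^0\cap\bigcap_V\Res_V^{-1}(M^0)$ is closed. Since $\Pi$ is irreducible, $N$ is $0$ or $M$, and (iii) excludes the second case.
\end{proof}

\subsection{Multiplicities}\label{sec:mult}

Let $\psi_1$ and $\psi_2$ be normalized, and let $D_s$, $D_s^0$, $M_s$, $M_s^0$ be the objects attached to $\psi_s$ in Section~\ref{sec:sheaf}. In this subsection $D$, $D^0$, $M$, $M^0$ denote the direct sums over $s=1,2$, and similarly for the sheaves. The results apply to a single representation by considering submodules of $M_1$.

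Fix $n\geq2$, and put
\begin{gather*}
K_n=\ker\big(SL_2(\Zp)\to SL_2(\mathbb Z/p^n)\big),\qquad\Lambda=\cO[[K_n]],\\
\Gamma'=\{\gamma_{a^2}\mid a\in1+p^n\Zp\}.
\end{gather*}
Let $\cU$ be the finite set of $K_n$-orbits on $\PP$. These are the $SL_2(\Zp)$-translates of $U_0=p^n\Zp$. For each $U\in\cU$ choose $g_U\in SL_2(\Zp)$ with $g_UU_0=U$, taking $g_U=\mat1i01$ if $U=i+p^n\Zp$ with $0\leq i<p^n$. Define $T_U\in\Lambda$ and $\rho_U:D\boxtimes\PP\to D$ by
\[
T_U=g_U\mat1{p^n}01g_U^{-1}-1,\qquad
\rho_U(z)=\Res_{\Zp}\big(\diag(p^{-n},1)\,g_U^{-1}z\big).
\]
The map $\rho_U$ is $\Res_U$ followed by an isomorphism $D\boxtimes U\cong D$ which identifies $D^0\boxtimes U$ topologically with $D^0$. As the $\psi_s$ are normalized, (A) gives
\begin{equation}\label{eq:equiv}
\rho_U(T_Uz)=T\rho_U(z),\qquad
\rho_U\big(g_U\diag(a,a^{-1})g_U^{-1}z\big)=\gamma_{a^2}\rho_U(z)
\end{equation}
for $a\in1+p^n\Zp$. For a $K_n$-submodule $N\subset M$, put
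\[
D_U(N)=\cE\cdot\rho_U(N)\subset D.
\]
This subspace is $\Gamma'$-stable by \eqref{eq:equiv}. By Lemma~\ref{lem:basic}(i), $D_U(M_s)=D_s$.

We want to read off $\dim D_U(N)$ from the abstract $\Lambda$-module $N^0$. Let $\cC$ be the quotient of the category of finitely generated $\Lambda$-modules killed by a power of $\vpi$ by the Serre subcategory of finite modules. If such a module $Q$ is finitely generated over $\cO[[T_U]]$, then $Q[1/T_U]$ is an $\cO_\cE$-module of finite length, with $T$ acting as $T_U$. Denote this length by $\ell_U(Q)$. The function $\ell_U$ is additive, and it vanishes exactly on the finite modules. Hence $Q$ has finite length in $\cC$, and $\ell_U$ is defined and positive on its Jordan--H\"older factors in $\cC$.

Since $N^0$ is $\vpi$-saturated in $D^0\boxtimes\PP$, for every $j\geq1$ we have an injection
\begin{equation}\label{eq:embed}
N^0/\vpi^j\hookrightarrow\bigoplus_{U\in\cU}(D^0\boxtimes U)/\vpi^j .
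\end{equation}
Let $Q_{U,j}(N)\subset Q_{U,j}(M)$ be the image of $N^0/\vpi^j$ in the summand indexed by $U$. The projection is continuous and $K_n$-equivariant, so $Q_{U,j}(N)$ is a quotient $\Lambda$-module of $N^0/\vpi^j$. By \eqref{eq:equiv}, $\rho_U$ identifies it with a compact $\cO[[T]]$-submodule of $D^0/\vpi^j$. It is therefore finitely generated over $\cO[[T_U]]$.

We say that a simple object of $\cC$ \emph{lives on $U$} if it is a Jordan--H\"older factor of $Q_{U,j}(M)$ for some $j$. By \eqref{eq:embed}, $N^0/\vpi^j$ has finite length in $\cC$, and each of its factors lives on some $U$.

\begin{lemma}\label{lem:live}
A simple object of $\cC$ lives on at most one $U\in\cU$.
\end{lemma}

\begin{proof}
Suppose that $S$ lives on two different orbits $U$ and $U'$. An element $g\in SL_2(\Zp)$ normalizes $K_n$ and carries $Q_{U,j}(M)$ onto $Q_{gU,j}(M)$. So the conjugate of $S$ by $g$ lives on $gU$ and $gU'$. Each orbit reduces to a single point of $\PP(\mathbb F_p)$, which has at least three points. Moving a third point to $\infty$, we may assume that $U=i+p^n\Zp$ and $U'=i'+p^n\Zp$, with $0\leq i<i'<p^n$. Then $T_U=T_{U'}=T_{U_0}$.

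Consider the functor $\Phi(Q)=Q[1/T_{U_0}]$. We regard $\Phi(Q)$ as a semilinear representation of $\Gamma'$ over $\vp^n(\cO_\cE)$, where $\vp^n(T)$ acts as $T_{U_0}$ and $\gamma_{a^2}$ acts as $\diag(a,a^{-1})$. This functor is exact and kills finite modules, so it is defined on $\cC$. We have $\Phi(S)\neq0$ because $\ell_U(S)>0$.

By (A), $D^0\boxtimes U=(1+T)^i\vp^n(D^0)$, and on this module $T_{U_0}$ and $\diag(a,a^{-1})$ act as $\vp^n(T)$ and $\gamma_{a^2}$. Hence $\Phi(Q_{U,j}(M))$ is a subrepresentation of $(1+T)^i\vp^n(D^0)/\vpi^j$. The latter is a successive extension of copies of $\overline D[i]$, where $\overline D=D^0/\vpi$. So every Jordan--H\"older factor of $\Phi(S)$ occurs in $\overline D[i]$, and in the same way it occurs in $\overline D[i']$. This contradicts Proposition~\ref{prop:disj}.
\end{proof}

For $Q$ of finite length in $\cC$, let $e_U(Q)$ be the sum of the numbers $\ell_U(S)$ over the Jordan--H\"older factors $S$ of $Q$ which live on $U$, counted with multiplicity. This is an additive function of $Q$.

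\begin{proposition}\label{prop:mult}
For every $K_n$-submodule $N\subset M$ and every $U\in\cU$,
\[
\dim_\cE D_U(N)=e_U(N^0/\vpi).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:embed}, the kernel of $N^0/\vpi^j\to Q_{U,j}(N)$ embeds in $\bigoplus_{U'\neq U}Q_{U',j}(M)$. By Lemma~\ref{lem:live}, none of its factors lives on $U$. On the other hand, all factors of $Q_{U,j}(N)$ do. As $N^0$ is $\vpi$-torsion free, we obtain
\[
j\cdot e_U(N^0/\vpi)=e_U(N^0/\vpi^j)=\ell_U(Q_{U,j}(N)).
\]
The right-hand side is the length of the image in $D^0/\vpi^j$ of $L=\cO_\cE\cdot\rho_U(N^0)$. The ring $\cO_\cE$ is a discrete valuation ring with uniformizer $\vpi$, and $L$ has rank $d=\dim D_U(N)$. If $\vpi^{c_1},\dots,\vpi^{c_d}$ are the elementary divisors of $L$ in $D^0$, this length is $jd-(c_1+\dots+c_d)$ for large $j$. Comparing the coefficients of $j$ gives the result.
\end{proof}

\begin{corollary}\label{cor:comm}
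Let $N\subset\widetilde N$ be $K_n$-submodules of $M$. Then $\widetilde N/N$ is finite-dimensional if and only if $D_U(N)=D_U(\widetilde N)$ for all $U\in\cU$. In particular, $M$ has no non-zero finite-dimensional $K_n$-submodule.
\end{corollary}

\begin{proof}
The compact module $B=\widetilde N^0/N^0$ is $\vpi$-torsion free. By Proposition~\ref{prop:mult} and additivity,
\[
e_U(B/\vpi)=\dim D_U(\widetilde N)-\dim D_U(N).
\]
Every factor of $B/\vpi$ lives on some $U$, so these numbers all vanish if and only if $B/\vpi$ is finite. By the topological Nakayama lemma, this holds if and only if $B[1/p]=\widetilde N/N$ is finite-dimensional. The last assertion follows because $\bigcap_U\ker\rho_U=0$.
\end{proof}

\begin{corollary}\label{cor:loc}
For $f\in\Hom_{K_n}(M_1,M_2)$ and $U\in\cU$, there is a unique $f_U\in\Hom_{\cE,\Gamma'}(D_1,D_2)$ such that $\rho_U\circ f=f_U\circ\rho_U$ on $M_1$.
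\end{corollary}

\begin{proof}
After scaling $f$, we may assume that $f(M_1^0)\subset M_2^0$. Let $N\subset M_1\oplus M_2$ be the graph of $f$. Then $N^0\cong M_1^0$ as a $\Lambda$-module, so $\dim D_U(N)=\dim D_U(M_1)=2$ by Proposition~\ref{prop:mult}. The $\Gamma'$-stable subspace $D_U(N)\subset D_1\oplus D_2$ projects onto $D_1$. It is therefore the graph of a map $f_U$ as required. Uniqueness holds because $\rho_U(M_1)$ spans $D_1$.
\end{proof}

\section{Representations of open subgroups of \texorpdfstring{$SL_2(\Qp)$}{SL2(Qp)}}

Throughout this section, $K$ is a compact open subgroup of $H$. We choose $n\geq2$ with $K_n\subset K$, and we keep the notation $\cU$, $\Gamma'$, $\rho_U$ and $D_U(\cdot)$ of Section~\ref{sec:mult}.

\subsection{Intertwining operators}

Put $\Pi_s=\Pi(\psi_s)$, and assume that the characters in $X(\psi_1,\psi_2)$ take values in $E$. By \eqref{eq:twist}, each $\chi\in X(\psi_1,\psi_2)$ gives a topological isomorphism $t_\chi:\Pi_1\to\Pi_2$ with
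\begin{equation}\label{eq:tchi}
g\,t_\chi\,g^{-1}=\chi(\det g)\,t_\chi\qquad(g\in G).
\end{equation}
The $t_\chi$ are $H$-equivariant. They are linearly independent, being eigenvectors for distinct characters of $G$.

\begin{lemma}\label{lem:A}
Suppose that $\psi_1$ and $\psi_2$ are normalized, and let $A=\Hom_H(M_1,M_2)$. For $a\in A$, the map $a_U$ of Corollary~\ref{cor:loc} does not depend on $U$. Denote it by $a_D$. Then $a\mapsto a_D$ is an isomorphism
\[
A\cong\Hom_{\cE,\Gamma'}(D_1,D_2),
\]
and both spaces have dimension $|X(\psi_1,\psi_2)|$.
\end{lemma}

\begin{proof}
We have $\rho_U=\rho_{U_0}\circ g_U^{-1}$, and $a$ commutes with $g_U$. Hence $a_U=a_{U_0}$. The map $a\mapsto a_D$ is injective because $\bigcap_U\ker\rho_U=0$. The transposes of the $t_\chi^{-1}$ are $|X(\psi_1,\psi_2)|$ linearly independent elements of $A$. Now apply Lemma~\ref{lem:bound}.
\end{proof}

\begin{theorem}\label{thm:Hom}
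We have
\[
\Hom_K(\Pi_1,\Pi_2)=\Hom_H(\Pi_1,\Pi_2)=\bigoplus_{\chi\in X(\psi_1,\psi_2)}E\,t_\chi .
\]
\end{theorem}

\begin{proof}
It suffices to show that $\dim\Hom_K(\Pi_1,\Pi_2)=|X(\psi_1,\psi_2)|$. Neither side changes if we enlarge $E$ or twist the $\psi_s$, so we may assume that Lemma~\ref{lem:A} applies. After dualizing and exchanging the two indices, we must show that every $f\in\Hom_{K_n}(M_1,M_2)$ lies in $A$.

By Corollary~\ref{cor:loc} and Lemma~\ref{lem:A}, for each $U\in\cU$ there is $a^U\in A$ with $\rho_U\circ f=\rho_U\circ a^U$. Therefore
\begin{equation}\label{eq:f}
f=\sum_{U\in\cU}\Res_U\circ\,a^U .
\end{equation}
We have to prove that the $a^U$ are all equal.

Let $C^\infty(\PP)$ be the space of locally constant $E$-valued functions on $\PP$. Its quotient by the constants is the smooth Steinberg representation $\St$, which is absolutely irreducible for $H$. There is a linear map
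\[
\mu:C^\infty(\PP)\otimes_EA\to\Hom_E\big(M_1,(D_2\boxtimes\PP)/M_2\big),\qquad 1_V\otimes a\mapsto\Res_V\circ\,a,
\]
where the target consists of all linear maps. It is $H$-equivariant for the trivial action on $A$ and the conjugation action on the target. It kills $1_{\PP}\otimes A$, so it factors through $\St\otimes A$. The kernel of the induced map is an $H$-stable subspace of $\St\otimes A$, and hence equals $\St\otimes A_0$ for a subspace $A_0\subset A$.

If $a\in A_0$, then $\Res_V(az)\in M_2$ for all $V$ and all $z\in M_1$, so $a=0$ by Lemma~\ref{lem:basic}(iv). Thus $\ker\mu=1_{\PP}\otimes A$. By \eqref{eq:f}, $\sum_U1_U\otimes a^U$ lies in $\ker\mu$. So $a^U$ is independent of $U$.
\end{proof}

\subsection{Unique continuation}

We first identify the representations with finite-dimensional $K$-stable subspaces. For $GL_2(\Zp)$, the link with locally algebraic vectors is already made in \cite{Dotto}.

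\begin{lemma}\label{lem:fd}
If $\psi$ is of type I, then $\Pi=\Pi(\psi)$ has no non-zero finite-dimensional $K$-stable subspace. Otherwise it has such subspaces of arbitrarily large dimension.
\end{lemma}

\begin{proof}
We may enlarge $E$ and twist $\psi$ freely. The space $\Pi^\lalg$ of locally algebraic vectors is non-zero exactly when $\psi$ is de Rham with distinct Hodge--Tate weights \cite[Th\'eor\`eme 0.20]{Col10}, \cite{CDP}. In that case it is infinite-dimensional, since it is $G$-stable and $\Pi$ is irreducible of infinite dimension. It is also a union of finite-dimensional $K$-stable subspaces. This proves the second assertion.

Conversely, let $W\neq0$ be finite-dimensional and $K$-stable. The action of $K$ on $W$ is locally analytic, and the resulting $\mathfrak{sl}_2$-module contains some $\Sym^m(E^2)$. A small open subgroup of $K$ acts on this subspace by the algebraic representation $\Sym^m$. Twist $\psi$ so that the central character is $a\mapsto a^m$ near $1$. Then an open subgroup of $G$ acts on the subspace by $\Sym^m$. So $\Pi^\lalg\neq0$, and $\psi$ is not of type I.
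\end{proof}

Following Fontaine \cite{Fon}, $\psi$ is of \emph{finite height} if $D^0$ contains a finitely generated $\vp$-stable $\cO[[T]]$-submodule which spans $D$. This property is not affected by enlarging $E$. Nor is it affected by twisting, which multiplies $\vp$ by a unit of $\cO$. We need two results from $p$-adic Hodge theory.
\begin{enumerate}
\item[(C)] A crystabelline representation of $\cG_{\Qp}$ is of finite height (\cite{Col99}; see \cite[Section 3]{BB} for this form).
\item[(D)] A de Rham representation of $\cG_{\Qp}$ of finite height is crystalline over $\Qp(\mu_{p^m})$ for some $m$ \cite[A.5]{Wach}.
\end{enumerate}

\begin{proposition}\label{prop:UC}
Let $D$ and $M$ be attached to $\psi$ as in Section~\ref{sec:sheaf}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Res_V$ is not injective on $M$, for some non-empty compact open $V\subset\PP$.
\item[(b)] $M\cap(D\boxtimes\Zp)$ spans $D$ over $\cE$.
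\item[(c)] $\psi$ is of finite height.
\item[(d)] $\psi$ is of type III.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). The set $V$ contains a $G$-translate of $\PP\setminus\Zp$. Hence $M\cap(D\boxtimes\Zp)\neq0$. This space is stable under $\vp$ and $\Gamma$, so it spans $D$.

(b)$\Rightarrow$(c) follows from Lemma~\ref{lem:basic}(ii).

(c)$\Rightarrow$(a). Let $P_1\subset D^0$ be a submodule as in the definition of finite height, and let $0\neq x\in TP_1$. Then $\diag(p^m,1)x=\vp^m(x)\in\vp^m(T)P_1$ tends to $0$ in $D^0\subset D^0\boxtimes\PP$. So the image $v$ of $x$ in $\Pi$ satisfies $\diag(p^m,1)v\to0$. As $\Pi$ is unitary, $v=0$. Thus $x\in M$, and $\Res_{\PP\setminus\Zp}x=0$.

(d)$\Rightarrow$(c) follows from (C).

(c)$\Rightarrow$(d). We may assume that $\psi$ is normalized, and we already know that (b) holds. Consider the $K_n$-submodule
\[
N=\bigoplus_{U\in\cU}M\cap(D\boxtimes U).
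\]
Since $M$ is $G$-stable,
\begin{equation}\label{eq:supp}
\rho_U\big(M\cap(D\boxtimes U)\big)=M\cap(D\boxtimes\Zp).
\end{equation}
So $D_U(N)=D$ for all $U$, and $N$ has finite codimension in $M$ by Corollary~\ref{cor:comm}. But $N$ is stable under $\Res_{\Zp}$, so $N\neq M$ by Lemma~\ref{lem:basic}(iii). Hence $N^\perp$ is a non-zero finite-dimensional $K_n$-stable subspace of $\Pi$. By Lemma~\ref{lem:fd}, applied to $K_n$, some twist of $\psi$ is de Rham. This twist is of finite height, so it is crystabelline by (D).
\end{proof}

\subsection{The main result}

Assume that $E$ is so large that $\psi$ has a normalized twist over $E$ and that the summands $\pi_i$ in \eqref{eq:BS} are absolutely irreducible. This condition does not involve $K$, and it is preserved by finite extension of $E$.

\begin{theorem}\label{Main}
Let $\Pi=\Pi(\psi)$, and let $K$ be any compact open subgroup of $H$.
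\begin{enumerate}
\item[(i)] $\End_K(\Pi)=\End_H(\Pi)$, and this algebra has dimension $|S_\opsi|$. Each $\pi_i|_K$ is indecomposable. For $r=2$, we have $\pi_1|_K\cong\pi_2|_K$ if and only if $\psi$ is triply-imprimitive.
\item[(ii)] If $\psi$ is of type I, every closed $K$-stable subspace of $\Pi$ is $H$-stable, and each $\pi_i|_K$ is absolutely irreducible.
\item[(iii)] If $\psi$ is of type II, every closed $K$-stable subspace of $\Pi$ is the direct sum of a closed $H$-stable subspace and a finite-dimensional $K$-stable subspace.
\item[(iv)] If $\psi$ is of type III, the ordered set of commensurability classes of closed $K$-stable subspaces of $\Pi$ is isomorphic to $\cL(\Pi)^{K\backslash\PP}$. In particular, the maximal length of a chain of such subspaces with infinite-dimensional successive quotients is $r\cdot|K\backslash\PP|$.
\end{enumerate}
In cases {\rm (iii)} and {\rm (iv)}, $\Pi|_K$ has infinite length.
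\end{theorem}

\begin{proof}
The first sentence of (i) is Theorem~\ref{thm:Hom} for $\psi_1=\psi_2=\psi$. It implies $\Hom_K(\pi_i,\pi_j)=\Hom_H(\pi_i,\pi_j)$, so the rest of (i) follows from the theorem of Ban and Strauch. The assertion on infinite length follows from Lemma~\ref{lem:fd}.

For the remaining parts we may assume that $\psi$ is normalized. By Lemma~\ref{lem:A}, $a\mapsto a_D$ is an isomorphism of algebras from $A=\End_H(M)$ to $\End_{\cE,\Gamma'}(D)$. For every $K_n$-submodule $N\subset M$ and every $a\in A$,
\begin{equation}\label{eq:aN}
D_U(aN)=a_DD_U(N).
\end{equation}
By \eqref{eq:BS}, the $H$-submodules of $M$ are the $aM$ with $a\in A$ idempotent. By Lemma~\ref{lem:ss}, the $\Gamma'$-stable subspaces of $D$ are the $a_DD$ with $a\in A$ idempotent. For idempotents $a$ and $b$, each of the inclusions $aM\subset bM$ and $a_DD\subset b_DD$ is equivalent to $ba=a$. So $aM\mapsto a_DD=D_U(aM)$ is an isomorphism between these two ordered sets.

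Now let $\Sigma\subset\Pi$ be closed and $K$-stable, and put $N=\Sigma^\perp$. For each $U\in\cU$ there is a unique $H$-submodule $N^U\subset M$ with
\[
D_U(N^U)=D_U(N).
\]
By \eqref{eq:aN}, for an idempotent $a\in A$ we have
\begin{equation}\label{eq:NU}
N^U\subset aM\iff(1-a_D)D_U(N)=0\iff\Res_U\big((1-a)N\big)=0 .
\end{equation}

(ii), (iii). Suppose that $\psi$ is not of type III. Then $\Res_U$ is injective on $M$ by Proposition~\ref{prop:UC}, so the last condition in \eqref{eq:NU} means $N\subset aM$. Hence, for every $U$, the module $N^U$ is the smallest $H$-submodule $\widetilde N$ containing $N$. By Corollary~\ref{cor:comm}, $\widetilde N/N$ is finite-dimensional. Dually, the closed $H$-stable subspace $\Sigma_0=\widetilde N^\perp$ has finite codimension in $\Sigma$. If $\Sigma_1$ is a closed $H$-stable complement to $\Sigma_0$ in $\Pi$, then
\[
\Sigma=\Sigma_0\oplus(\Sigma\cap\Sigma_1),
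\]
and the second summand is finite-dimensional and $K$-stable. This proves (iii). In type I the second summand is zero by Lemma~\ref{lem:fd}. The same holds over every finite extension of $E$, which proves (ii).

(iv) Let $\Omega$ be the $K$-orbit containing $U$. It is covered by finitely many $K$-translates of $U$, and $(1-a)N$ is $K$-stable. So the last condition in \eqref{eq:NU} is equivalent to $\Res_\Omega((1-a)N)=0$. Hence $N^U$ depends only on $\Omega$, and we may define
\[
\lambda(\Sigma)\in\cL(\Pi)^{K\backslash\PP},\qquad\lambda(\Sigma)_\Omega=(N^U)^\perp\quad(U\subset\Omega).
\]
Let $\Sigma_1,\Sigma_2$ be closed $K$-stable subspaces, with annihilators $N_1,N_2$. The dual of $\Sigma_1/(\Sigma_1\cap\Sigma_2)$ is $(N_1+N_2)/N_1$. By Corollary~\ref{cor:comm},
\[
\Sigma_1\preceq\Sigma_2\iff D_U(N_2)\subset D_U(N_1)\text{ for all }U\iff\lambda(\Sigma_1)\leq\lambda(\Sigma_2).
\]

It remains to show that $\lambda$ is surjective. Given an idempotent $a^\Omega\in A$ for each $K$-orbit $\Omega$, consider the $K$-submodule
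\[
N=\sum_\Omega a^\Omega\big(M\cap(D\boxtimes\Omega)\big).
\]
If $U\subset\Omega$, then $D_U(M\cap(D\boxtimes\Omega))=D$, by \eqref{eq:supp} and Proposition~\ref{prop:UC}(b). For all other $U$ this space is zero. By \eqref{eq:aN}, it follows that $N^U=a^\Omega M$ for $U\subset\Omega$, as required.

Finally, $\cL(\Pi)$ has length $r$, so the product has length $r\cdot|K\backslash\PP|$. A chain of classes $\Sigma_0\preceq\dots\preceq\Sigma_m$ is represented by the chain of subspaces $\Sigma_i\cap\dots\cap\Sigma_m$. This gives the last assertion of (iv).
\end{proof}

\section{Connection with the inertial and the classical correspondence}

\subsection{Subgroups of \texorpdfstring{$GL_2(\Qp)$}{GL2(Qp)}}

Let $J\subset G$ be a closed subgroup such that $J\cap H$ is open in $H$, and define $\cG_J$ as in the introduction. It is a closed normal subgroup of $\cG_{\Qp}$ with abelian quotient. A character is trivial on $\cG_J$ if and only if it is trivial on $\det J$.

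\begin{theorem}\label{thm:J}
\begin{enumerate}
\item[(i)] $\Hom_J(\Pi(\psi_1),\Pi(\psi_2))$ and $\Hom_{\cG_J}(\psi_1,\psi_2)$ have the same dimension.
\item[(ii)] Suppose that the characters in $X(\psi_1,\psi_2)$ take values in $E$. Then $\Pi(\psi_1)|_J\cong\Pi(\psi_2)|_J$ if and only if $\psi_1|_{\cG_J}\cong\psi_2|_{\cG_J}$.
\item[(iii)] If $\psi$ is of type I, then $\Pi(\psi)|_J$ is absolutely irreducible if and only if $\psi|_{\cG_J}$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
The dimensions in (i) do not change when $E$ is enlarged, so we may make the assumption of (ii). Let $X_J$ be the set of $\chi\in X(\psi_1,\psi_2)$ which are trivial on $\det J$. Apply Theorem~\ref{thm:Hom} to a compact open subgroup of $J\cap H$. By \eqref{eq:tchi}, the isomorphisms $t_\chi$ with $\chi\in X_J$ form a basis of $\Hom_J(\Pi(\psi_1),\Pi(\psi_2))$.

The space $\Hom_{\cG_J}(\psi_1,\psi_2)$ is a subrepresentation of the semisimple representation $\Hom(\psi_1,\psi_2)$, and $\cG_{\Qp}$ acts on it through an abelian quotient. So it is a sum of characters, and it has a basis consisting of one isomorphism $\chi\otimes\psi_1\cong\psi_2$ for each $\chi\in X_J$. This proves (i). It also proves (ii), as both conditions there are equivalent to $X_J\neq\emptyset$.

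For (iii), Theorem~\ref{Main}(ii) shows that, over a large enough $E$, every closed $J$-stable subspace of $\Pi(\psi)$ is stable under $JHZ$. This is an open normal subgroup of finite index in $G$, and the restriction of $\Pi(\psi)$ to such a subgroup is a finite direct sum of irreducible representations \cite[Proposition 2.1.1]{BS}. So $\Pi(\psi)|_J$ is semisimple, as is $\psi|_{\cG_J}$ by Clifford's theorem. Each of them is thus absolutely irreducible if and only if its finite-dimensional endomorphism algebra has dimension one. Now apply (i).
\end{proof}

\subsection{Locally algebraic vectors}

We return to the assumptions of Theorem~\ref{Main}.

\begin{corollary}\label{cor:dense}
Suppose that $\psi$ is not of type III, or that $K$ acts transitively on $\PP$. Then every infinite-dimensional $K$-stable subspace of $\pi_i$ is dense in $\pi_i$.
\end{corollary}

\begin{proof}
Let $\Sigma\subset\pi_i$ be the closure of the subspace. By Theorem~\ref{Main}, it is commensurable with a closed $H$-stable subspace $\Sigma_0\neq0$ of $\Pi$. By Corollary~\ref{cor:comm}, the direct summand $\Sigma_0$ of $\Pi$ has no proper closed $K$-stable subspace of finite codimension. So $\Sigma_0\subset\Sigma\subset\pi_i$, and $\pi_i$ is irreducible for $H$.
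\end{proof}

\begin{remark}
Suppose that $\psi$ is de Rham with distinct Hodge--Tate weights. Then $\Pi^\lalg$ is the tensor product of an algebraic representation and a smooth representation $\sigma$, which is obtained from the Weil--Deligne representation of $\psi$ by the classical correspondence \cite[VI.6.50]{Col10}. If $\sigma$ is supercuspidal or a twist of the Steinberg representation, then $\psi$ is of type II. If in addition $\psi$ is primitive, Corollary~\ref{cor:dense} shows that any infinite family of distinct irreducible $K$-subrepresentations of $\Pi^\lalg$ spans a dense subspace of $\Pi$.
\end{remark}

\end{document}
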